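# Motivic fundamental groups as subquotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Deligne and Goncharov that the unipotent fundamental groupoid of a unirational variety over a number field is motivic, including tangential base points on the punctured line. Beilinson's theorem on truncated group rings is not needed. We recover the upper bound for multiple zeta values of level $N$.

**Contents**

0. Introduction
1. Motives, realizations and path spaces
2. Cohomology classes as functions of a path
3. Tangential base points
4. The fundamental group of a unirational variety
5. The case of roots of unity

Bibliography

## 0. Introduction

Let $X$ be a smooth unirational variety over a number field $k$. To two base points $x,y$, Deligne (1989) attaches a unipotent path space, whose affine algebra $A_{y,x}$ is given by its Betti, de Rham and $\ell$-adic realizations. Deligne and Goncharov (2003), cited below as DG, prove that it comes from a motive. The motive is mixed Tate if $X$ is a projective line minus rational points, with ordinary or tangential base points (DG 4.4). It is mixed Artin–Tate in general (DG 4.13). We prove these statements in 3.1 and 4.1.

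The proof in DG starts from Beilinson's isomorphism between the dual of a truncated group ring of $\pi_1$ and a relative cohomology group of $X^n$. This isomorphism is then compared with a normalized cosimplicial complex and with Chen's bar construction. It is also treated by Goncharov (2001) and in the book of Burgos Gil and Fresán, and Looijenga (2024) gives a more direct proof of it. Tangential base points have since been treated by motivic tubular neighborhoods (Levine (2007)) and by logarithmic motives (Tur-Dorvault (2025)). These constructions give more than the theorem, and need more foundations.

DG observe that a subquotient of a motivic system of realizations is motivic, and use this to pass from ordinary base points on the line to the other cases. We use it from the start, so that no isomorphism has to be proved. The proof then has three steps.

- A relative cohomology class of $X^n$ is a function of a path, and every iterated integral visibly arises in this way (§2). We need neither the kernel of this map, nor transition maps between different $n$, nor products. Beilinson's theorem and the cosimplicial comparisons drop out.
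- For a tangential base point, comparing coefficients in one identity $ep=pq$ gives motivic generators of $A_{y,x}$ (§3). This replaces the arguments on closed orbits, centralizers in free Lie algebras and quotient torsors.
- By interpolation of Laurent series, a single rational curve in $X$ passes through $x$ and $y$ and detects all logarithmic $1$-forms (§4). This replaces the Lefschetz theorem, the finite index theorem for dominant maps, and chains of rational curves.

What we assume is stated in 1.1, 1.2 and 1.5. It consists of the foundations needed to state the theorem and the injectivity of the regulator, all of which DG also assume. No result proved in DG is used. The method is specific to number fields, as is the theorem.

Several ideas are borrowed. The complex in 2.1 and its variation with the end point are Beilinson's. The simplex attached to a path goes back to Chen (1977); see also DG 3.8 and Looijenga (2024). Individual iterated integrals are treated as periods of relative cohomology by Goncharov (2002) and Terasoma (2002). Lemma 1.3, reproved here, is DG 2.14–2.15, and the two morphisms used in §3 are those of DG. Lemma 4.2 is an elementary substitute for a theorem of Kollár (2000).

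In §5 we deduce the bounds DG 5.24–5.25. The argument with periods is essentially that of DG. Ramification is controlled, without any appeal to good reduction, by what amounts to the degree one case of the coproduct formula of Goncharov (2005). We do not discuss the other complements in DG, such as the results on depth.

## 1. Motives, realizations and path spaces

**1.1.** Let $\mathcal R(k)$ be the tannakian category of systems of realizations over $k$ (Deligne (1989) §1, without the crystalline component; Jannsen (1990)). An object $V$ consists of:

- a $k$-vector space $V_{\rm DR}$ with a Hodge filtration $F$;
- a $\mathbb Q$-vector space $V_\sigma$ for each $\sigma:k\to\mathbb C$;
- an $\ell$-adic representation $V_\ell$ of $\operatorname{Gal}(\bar k/k)$ for each $\ell$.

These carry weight filtrations $W$ and are related by comparison isomorphisms. A morphism is a family of linear maps respecting these data. Each realization is exact and faithful, so injectivity and surjectivity can be tested on $V_{\rm DR}$. Systems of realizations satisfy Galois descent.

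**1.2.** We use the following facts about motives, with rational coefficients.

(a) The triangulated subcategory $\mathrm{DMT}(k)$ generated by the $\mathbb Q(n)$ in the category of Voevodsky (2000) has a $t$-structure whose heart $\mathrm{MT}(k)$ is tannakian. The simple objects of the heart are the $\mathbb Q(n)$, each with endomorphism ring $\mathbb Q$. The group $\operatorname{Ext}^1(\mathbb Q(0),\mathbb Q(n))$ is $K_{2n-1}(k)\otimes\mathbb Q$ for $n\ge1$, and zero otherwise (Levine (1993), Borel (1974)).

(b) There is an exact tensor functor $\mathrm{real}:\mathrm{MT}(k)\to\mathcal R(k)$, compatible with extension of $k$ (Huber (2000, 2004)). Let $Y$ be a bounded complex of smooth varieties whose differentials are integral combinations of morphisms. If its terms have motives in $\mathrm{DMT}(k)$, then the $H^0$ of its dual motive realizes to $H^0(Y)$, the cohomology of the total complex of $R\Gamma(Y^\bullet)$.

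(c) The functor $\mathrm{real}$ is injective on $\operatorname{Ext}^1(\mathbb Q(0),\mathbb Q(n))$. For $n=1$, its Hodge component is the logarithm $k^*\otimes\mathbb Q\to\mathbb C/2\pi i\mathbb Q$. For $n\ge2$, it gives Beilinson's regulator (Huber (2000)), which is a nonzero multiple of Borel's injective regulator (Borel (1974), Burgos Gil (2002)).

**Lemma 1.3.** *The functor* $\mathrm{real}$ *is fully faithful, and its essential image is stable under subobjects and quotients.*

*Proof.* Call a pair $(M,M')$ good if $\mathrm{real}$ is bijective on $\operatorname{Hom}(M,M')$ and injective on $\operatorname{Ext}^1(M,M')$. Pairs of simple objects are good by 1.2. The five lemma, applied to the six-term sequences of $\operatorname{Hom}$ and $\operatorname{Ext}^1$, shows that goodness is stable under extensions in each variable. Hence all pairs are good.

A nonzero $V\subset\mathrm{real}(M)$ has a simple subobject, necessarily some $\mathrm{real}\,\mathbb Q(n)$. By fullness, this comes from a subobject $\mathbb Q(n)\subset M$. By induction on the length, $V/\mathrm{real}\,\mathbb Q(n)$ comes from a subobject of $M/\mathbb Q(n)$, whose inverse image in $M$ realizes to $V$. Quotients follow by exactness. ∎

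**1.4.** Call an ind-object of $\mathcal R(k)$ *motivic* if it is the realization of an ind-object of $\mathrm{MT}(k)$. By 1.3, this property is stable under subobjects and quotients, as well as sums and tensor products. Morphisms between motivic objects lift uniquely. In particular, products and coproducts lift, with the identities they satisfy. To show that a groupoid of affine schemes in $\mathcal R(k)$ comes from $\mathrm{MT}(k)$, it is therefore enough to consider the ind-objects underlying its affine algebras.

An object of $\mathrm{MAT}(k)$, the category of mixed Artin–Tate motives, is an object of $\mathrm{MT}(k')$ with a descent datum to $k$, for a sufficiently large finite Galois extension $k'/k$. By 1.3 over $k'$, realization is fully faithful on $\mathrm{MAT}(k)$, and descent data lift from realizations to motives. Thus an ind-object of $\mathcal R(k)$ which becomes motivic over some $k'$ comes from an ind-object of $\mathrm{MAT}(k)$, again with all its algebraic structure.

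**1.5.** We recall the path spaces of Deligne (1989) §§12–15. Let $X$ be smooth, separated and geometrically connected. Choose a smooth compactification $\bar X$ with normal crossing boundary $D$, and assume $H^1(\bar X,\mathcal O)=0$. This holds if $X$ is unirational, since $\bar X$ then has no nonzero regular $1$-forms. Put $\Omega_X=H^0(\bar X,\Omega^1(\log D))$.

The spaces $P_{y,x}(X)=\operatorname{Spec}A_{y,x}(X)$ form a groupoid of affine schemes in $\mathcal R(k)$, functorial in $X$. They are described as follows.

(A) The Betti realization of $A_{y,x}$ consists of the functions on homotopy classes of paths from $x$ to $y$ which are matrix coefficients of transport in unipotent $\mathbb Q$-local systems. The $\ell$-adic realization is defined likewise, with étale paths and unipotent lisse $\mathbb Q_\ell$-sheaves on $X_{\bar k}$. Galois acts by transport of structure. The two are compared by restriction to topological paths.

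(B) The de Rham realization is a graded subspace of the tensor algebra $T(\Omega_X)$, functorially in $X$, and $F^m$ is the part of degree $\ge m$. The comparison isomorphism identifies a tensor with its iterated integral, where
$$\int_\gamma\omega_1\otimes\dots\otimes\omega_j=\int_{1\ge s_1\ge\dots\ge s_j\ge0}\gamma^*\omega_1(s_1)\cdots\gamma^*\omega_j(s_j).$$

(C) Let $X=\mathbb P^1-S$, with coordinate $u$ and $\infty\in S\subset\mathbb P^1(k)$. Then $H^1(X)$ is a sum of copies of $\mathbb Q(-1)$, with de Rham generators $du/(u-s)$ for $s\in S-\{\infty\}$. The subspace in (B) is all of $T(\Omega_X)$, its part $W_{2n}$ consists of the tensors of degree $\le n$, and $\operatorname{Gr}^W_{2j}A_{y,x}=H^1(X)^{\otimes j}$.

Dually, $(P_{y,x})_{\rm DR}$ is the scheme of group-like series $p=\sum_w p_w\,w$ in noncommuting letters $e_s$. Composition is multiplication of series, and the coefficients $p_w$ form a basis of $(A_{y,x})_{\rm DR}$.

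(D) In case (C), a base point may also be a nonzero $k$-rational tangent vector at a point of $S$. The groupoid structure, the description (C) and functoriality for open inclusions remain valid. If $y$ is tangent at $s\neq\infty$, local monodromy is a morphism $m:\mathbb Q(1)\to P_{y,y}$, with de Rham realization $\lambda\mapsto\exp(\lambda e_s)$.

On $\mathbb G_m$, the base point $a\,\partial/\partial u$ at $0$ gives the same path spaces as the point $u=a$, and $P_{b,a}(\mathbb G_m)$ is the Kummer torsor of $b/a$.

## 2. Cohomology classes as functions of a path

**2.1.** Let $X=\mathbb P^1-S$ be as in 1.5 (C). Fix $x,y\in X(k)$, possibly equal, and $n\ge1$. Consider the simplex
$$\Delta=\{1=s_0\ge s_1\ge\dots\ge s_n\ge s_{n+1}=0\}.$$
Order its vertices, so that the boundary of each face $E$ is a chain $\partial E=\sum[E:E']\,E'$.

A nonempty face $E$ is defined by some, but not all, of the equations $s_i=s_{i+1}$. Let $Y_E\subset X^n$ be defined by the corresponding equations $t_i=t_{i+1}$, where $t_0=y$ and $t_{n+1}=x$. The free coordinates identify $Y_E$ with $X^{\dim E}$. Put
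$$Y^j=\coprod_{\dim E=j}Y_E,\qquad \delta=\sum[E:E']\,(Y_{E'}\hookrightarrow Y_E):\ Y^{j-1}\to Y^j .$$
Since $\partial^2=0$, this is a complex. The motive of $X$ lies in $\mathrm{DMT}(k)$ by the Gysin triangle, and hence so do those of its powers. By 1.2 (b), $H:=H^0(Y^\bullet)$ is motivic. Here an $i$-cochain on $Y^j$ has total degree $i-j$.

Fix $\sigma:k\to\mathbb C$. If $\gamma:[0,1]\to X(\mathbb C)$ is a path from $x$ to $y$, then $\gamma^n$ maps $E$ into $Y_E(\mathbb C)$. The chains $z_j=\sum_{\dim E=j}\gamma^n|_E$ satisfy $\partial z_j=\delta z_{j-1}$. So, with signs depending only on $j$, the sum $z(\gamma)=\sum\pm z_j$ is a cycle of the total complex. We take the sign $+$ for $j=0$. Homotopic paths give homologous cycles, and a class $c\in H_\sigma$ thus defines a function on homotopy classes of paths:
$$I(c):\gamma\longmapsto\langle c,z(\gamma)\rangle .$$

**Proposition 2.2.** *The maps $I$ define an epimorphism $H\to W_{2n}A_{y,x}$ in $\mathcal R(k)$. Consequently $A_{y,x}$ is motivic.*

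*Proof.* The second assertion follows from the first by 1.4, since $A_{y,x}$ is the union of the $W_{2n}A_{y,x}$.

*De Rham and Betti realizations.* Compactify each $Y_E$ by a power of $\mathbb P^1$. The inclusions extend to these compactifications. The sheaves of logarithmic forms are sums of external products of $\mathcal O$ and $\mathcal O(|S|-2)$, so they have no higher cohomology. Their global sections are sums of products of forms in $\Omega_X$, so they are closed.

Hence $H_{\rm DR}$ is computed by the global logarithmic forms on the $Y^j$, with differential $\pm\delta^*$, and $F$ is the filtration by the degree of forms. This complex vanishes in positive total degree. In total degree $0$ it consists of the forms of top degree. We obtain a surjection
$$\bigoplus_E\Omega_X^{\otimes\dim E}\longrightarrow H_{\rm DR},$$
and $F^m$ is the image of the terms with $\dim E\ge m$. For $c$ the class of $(\eta_E)$, the definition of $z(\gamma)$ gives
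$$I(c)(\gamma)=\sum_E\pm\int_E(\gamma^n)^*\eta_E=\sum_E\pm\int_\gamma\eta_E .\tag{2.2.1}$$

By 1.5 (B), $I(c)$ is therefore the element $\sum\pm\eta_E$ of $(A_{y,x})_{\rm DR}$. This map is $k$-linear, is independent of $\sigma$, and respects $F$. Its image consists of all tensors of degree $\le n$. For $c\in H_\sigma$, it follows that $I(c)$ lies in $(A_{y,x})_\sigma\otimes\mathbb C$. Since it takes rational values, it lies in $(A_{y,x})_\sigma$.

*The $\ell$-adic realization.* Let $t_0$ vary in $X$. Each $Y_E$ becomes a closed subvariety of $X\times X^n$, isomorphic over $X$ to the product $X\times X^{\dim E}$. The constant sheaves on these subvarieties, placed in degrees $-\dim E$, form a complex with differential $\delta^*$. Let $\mathcal H$ be the $H^0$ of its derived direct image on $X$.

Because the families are products, $\mathcal H$ is an iterated extension of geometrically constant sheaves, and its formation commutes with passage to fibres. In particular $\mathcal H_y=H$. This holds in both the Betti and the $\ell$-adic theory, compatibly with their comparison.

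For $t_0=x$, every $Y_E$ contains the point $(x,\dots,x)$. Restriction to these points maps the total complex to the chain complex of $\Delta$, and gives a linear form
$$\varepsilon:\mathcal H_x\to H_0(\Delta)=\mathbb Q .$$
It is the pairing with the cycle of the constant path. The same restriction defines $\varepsilon$ in $\ell$-adic cohomology, where it is Galois invariant. We claim that
$$I(c)(\gamma)=\varepsilon(\gamma^{-1}c),\tag{2.2.2}$$
where $\gamma^{-1}c$ is the transport of $c$ in $\mathcal H$.

Indeed, pull the family back to $[0,1]$ along $\gamma$. The inclusions of the fibres are termwise homotopy equivalences, and they define the transport. Put $\gamma_r(s)=\gamma(rs)$. The cycle $z(\gamma_r)$ lies in the fibre over $r$, and these cycles form a homotopy from the cycle of the constant path to $z(\gamma)$. This proves (2.2.2).

The right side of (2.2.2) makes sense for $c\in H_\ell$ and an étale path $\gamma$, and is a matrix coefficient of the unipotent sheaf $\mathcal H^\vee$. It defines $I:H_\ell\to(A_{y,x})_\ell$, compatible with all the Betti maps. For $g\in\operatorname{Gal}(\bar k/k)$ we have
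$$I(gc)(g\gamma)=\varepsilon\bigl(g(\gamma^{-1}c)\bigr)=I(c)(\gamma),$$
so $I$ is Galois equivariant.

*Weights.* On both sides, the $\ell$-adic $\operatorname{Gr}^W_{2j}$ is a sum of copies of $\mathbb Q_\ell(-j)$, and the odd weights vanish. These Galois modules are pairwise non-isomorphic, so every equivariant map respects $W$. ∎

## 3. Tangential base points

**Theorem 3.1.** *Let $X$ be the complement in $\mathbb P^1_k$ of a finite set $S$ of rational points. For ordinary or tangential base points $x,y$, the spaces $P_{y,x}(X)$ are the realization of a groupoid of affine schemes in $\mathrm{MT}(k)$.*

*Proof.* By 1.4, we must show that $A_{y,x}$ is motivic. If $|S|\le1$, the path spaces are points. Assume $|S|\ge2$. The case of two ordinary base points is 2.2.

*Case 1: $x$ is ordinary and $y$ is tangential.* Choose the coordinate $u$ so that $\infty\in S$ and $y$ is $\partial/\partial u$ at $0$. Write $e=e_0$. By 1.5 (D), we have morphisms
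$$P_{y,x}\to P_{1,x}(\mathbb G_m),\qquad P_{y,x}\times\mathbb Q(1)\to P_{x,x},\quad(p,\lambda)\mapsto p^{-1}m(\lambda)\,p .$$
The affine algebra of $\mathbb Q(1)$ is $\bigoplus_{j\ge0}\mathbb Q(-j)$. Pull back functions, keeping for the second morphism only the term linear in $\lambda$. This gives
$$A_{1,x}(\mathbb G_m)\oplus A_{x,x}(1)\longrightarrow A_{y,x}.$$
The source is motivic by 2.2. By 1.4, so is the subalgebra $B$ generated by the image. We show that $B=A_{y,x}$.

Let $p$ be the universal group-like series, and put $q=p^{-1}ep$. By construction, $B_{\rm DR}$ contains the $p_{e^n}$ and all the coefficients of $q$. Moreover,
$$ep=pq,\qquad q=e+(\text{terms of degree}\ge2).\tag{3.1.1}$$
Suppose that $B_{\rm DR}$ contains $p_w$ for all words $w$ of length $<n$. Let $v$ be a word of length $n-1$ and $a$ a letter. Comparing the coefficients of $eva$ in $ep=pq$, we find, modulo the vector subspace $B_{\rm DR}$,
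$$p_{va}\equiv0\quad(a\ne e),\qquad p_{ve}\equiv p_{ev}.$$
A word of length $n$ other than $e^n$ has the form $v'ae^j$ with $a\neq e$, and then $p_{v'ae^j}\equiv p_{e^jv'a}\equiv0$. By induction, $B_{\rm DR}$ contains every $p_w$.

*Case 2: $x$ and $y$ are arbitrary.* Choose $z\in X(k)$. Inversion identifies $A_{z,x}$ with $A_{x,z}$, so $A_{y,z}\otimes A_{z,x}$ is motivic by the cases already treated. Composition $P_{y,z}\times P_{z,x}\to P_{y,x}$ has the section $p\mapsto(p,1)$ in the de Rham realization. It therefore embeds $A_{y,x}$ in $A_{y,z}\otimes A_{z,x}$, and 1.4 applies. ∎

## 4. The fundamental group of a unirational variety

**Theorem 4.1.** *Let $X$ be a smooth separated unirational variety over a number field $k$. For $x,y\in X(k)$, the spaces $P_{y,x}(X)$ are the realization of a groupoid of affine schemes in $\mathrm{MAT}(k)$.*

*Proof.* Apply 4.2 below to $X_{\bar k}$ and $\Omega_X\otimes\bar k$. We obtain $f:C\to X_{\bar k}$ and points $x',y'$ of $C$ above $x,y$. Choose a finite Galois extension $k'/k$ over which $f$, $x'$, $y'$ and each point of $\mathbb P^1-C$ are defined. Consider
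$$f^*:A_{y,x}(X_{k'})\longrightarrow A_{y',x'}(C).$$
By 1.5 (B), its de Rham realization is a restriction of the map of tensor algebras induced by the injection $\Omega_X\otimes k'\to\Omega_C$. So $f^*$ is injective. Its target is motivic by 2.2, and we conclude by 1.4. ∎

**Lemma 4.2.** *Let $X$ be smooth and unirational over an algebraically closed field $K$ of characteristic $0$. Let $x,y\in X(K)$, and let $\Omega$ be a finite-dimensional space of $1$-forms on $X$. There are an open subset $C\subset\mathbb A^1$ and a morphism $f:C\to X$ such that $x,y\in f(C)$ and $f^*$ is injective on $\Omega$.*

*Proof.* Choose a dominant morphism $\psi:U\to X$, with $U$ open in $\mathbb A^d$. Call $\alpha\in U(K((t)))$ an *arc* if $\psi(\alpha)$ lies in $X(K[[t]])$, and call $\psi(\alpha)(0)$ its centre.

Every point of $X(K)$ is the centre of an arc. Indeed, $\psi(U)$ contains a dense open set. Since $X$ is smooth, there is a $K[[t]]$-point through the given point whose generic point lies in this open set. That generic point lifts to $U$ over a finite extension of $K((t))$. Such an extension is $K((t^{1/m}))$, and we rename the variable.

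By generic smoothness, $\psi^*$ is injective on $\Omega$. As $\Omega$ is finite-dimensional, there are finitely many tangent vectors $v_i$, at points $b_i\in U(K)$, such that no nonzero form in $\psi^*\Omega$ vanishes on all of them. Let $\alpha_1,\dots,\alpha_r$ be the arcs $b_i+tv_i$, together with arcs centred at $x$ and at $y$. Choose distinct $a_1,\dots,a_r\in K$. It suffices to find a rational map $f:\mathbb A^1\dashrightarrow X$, regular at the $a_i$, such that
$$f(a_i+t)\equiv\psi(\alpha_i)\pmod{t^2}\qquad(1\le i\le r).\tag{4.2.1}$$
We then take for $C$ its domain of definition.

By weak approximation in $K(u)$, there is $g\in K(u)^d$ with $g(a_i+t)$ as close to $\alpha_i$ as we wish, $t$-adically, for all $i$. Let $V_i$ be an affine neighborhood of the centre of $\alpha_i$. Its coordinates pull back to rational functions on $\mathbb A^d$ which are regular on the open set $\psi^{-1}(V_i)$. This set contains $\alpha_i$, so the functions are defined and $t$-adically continuous near $\alpha_i$. For a close enough approximation, their values at $g(a_i+t)$ lie in $K[[t]]$ and agree modulo $t^2$ with their values at $\alpha_i$. Thus $f=\psi\circ g$ is regular at $a_i$ and satisfies (4.2.1). ∎

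## 5. The case of roots of unity

**5.1.** Let $k=\mathbb Q(\mu_N)$, $\Sigma=\{0\}\cup\mu_N$ and $X=\mathbb A^1-\Sigma$. As base point at $s\in\Sigma$, take $\partial/\partial u$ if $s=0$ and $-\partial/\partial u$ otherwise. Write $P_{s,s'}$ for the motivic path spaces given by 3.1.

Fix $\sigma:k\to\mathbb C$. The straight path from $0$ to $1$ is a rational Betti point of $P_{1,0}$. Comparison turns it into a series $\mathrm{dch}(\sigma)$, whose coefficients are the regularized multiple zeta values of level $N$.

We use the graded fibre functor $\omega(M)=\bigoplus_n\operatorname{Hom}(\mathbb Q(n),\operatorname{Gr}^W_{-2n}M)$. Since $F$ splits $W$, we have $M_{\rm DR}=\omega(M)\otimes k$. By 1.5 (C), $\omega(P_{s,s'})$ is the $\mathbb Q$-scheme of group-like series, with letters of degree $1$.

The automorphism group of $\omega$ is $\mathbb G_m\ltimes U$. Here $t\in\mathbb G_m$ acts by an operator $\tau(t)$, equal to $t^n$ in degree $n$. The group $U$ is pro-unipotent, and the degree $n$ part of $(\operatorname{Lie}U)^{\rm ab}$ is dual to $\operatorname{Ext}^1(\mathbb Q(0),\mathbb Q(n))$. Let $U'$ be the image of $U$ acting on $\omega(P_{1,0})$, and $d_n$ the dimension of $\operatorname{Lie}U'$ in degree $n$. Let $\Gamma\subset k^*\otimes\mathbb Q$ be spanned by the $1-\zeta$, for $1\neq\zeta\in\mu_N$.

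**Lemma 5.2.** *If $\xi\in(\operatorname{Lie}U)_1=(k^*\otimes\mathbb Q)^\vee$ vanishes on $\Gamma$, its image in $\operatorname{Lie}U'$ is zero.*

*Proof.* The dual of each $\omega(A_{s,s'})$ is a copy of the algebra of formal series. On these copies, $\xi$ acts with degree $1$ and is a derivation for composition. It kills $e_s$ in the copy $(s,s)$, since this element comes from $\mathbb Q(1)$ by local monodromy.

Let $1_{s,s'}$ be the series $1$ in the copy $(s,s')$. Then $\xi(1_{s,s'})$ is linear in the letters. Its coefficient of $e_a$ can be computed on $\mathbb A^1-\{a\}$. By 1.5 (D), it is, up to sign, the value of $\xi$ on $(s-a)/(s'-a)$, where a vanishing difference is replaced by $\pm1$. This class lies in $\Gamma$, so $\xi(1_{s,s'})=0$.

Finally, every word in the copy $(1,0)$ is a composite $1_{1,s_1}\,e_{s_1}\,1_{s_1,s_2}\cdots e_{s_n}\,1_{s_n,0}$, and is therefore killed by $\xi$. ∎

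Thus $\operatorname{Lie}U'$ is generated by at most $r_n$ elements in each degree $n$, where $r_1=\dim\Gamma$ and $r_n=\dim K_{2n-1}(k)\otimes\mathbb Q$ for $n\ge2$. In particular the $d_n$ are finite.

**Theorem 5.3.** *Let $R$ be the graded polynomial $\mathbb Q$-algebra with $d_n$ generators in degree $n$ and one further generator $t_0$, of degree $1$ if $N\ge3$ and of degree $2$ if $N\le2$. There is a homomorphism $R\to\mathbb C$, sending $t_0$ to $2\pi i$ or $\pi^2$ respectively, such that the coefficient in $\mathrm{dch}(\sigma)$ of any word of length $n$ lies in the image of $R_n$.*

*Proof.* Work in the tannakian category generated by $A_{1,0}$ and $\mathbb Q(1)$, whose group is $\mathbb G_m\ltimes U'$. Torsors over $\mathbb Q$ under this group are trivial, because those under $\mathbb G_m$ and $\mathbb G_a$ are. So there is a rational isomorphism $\beta$ from the Betti fibre functor to $\omega$. After rescaling $\beta$, the comparison isomorphism is $g_0\tau(2\pi i)\beta$ with $g_0\in U'(\mathbb C)$. If $v\in\omega(P_{1,0})(\mathbb Q)$ is the image of the straight path under $\beta$, then
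$$\mathrm{dch}(\sigma)=g_0\,\tau(2\pi i)\,v .\tag{5.3.1}$$

The coefficient of a word of length $n$ in $g\tau(t)v$ is a function of $(g,t)$ lying in $\mathcal O(U')[t]$. It is homogeneous of degree $n$, because
$$\tau(\lambda)\,g\,\tau(t)v=\bigl(\tau(\lambda)g\tau(\lambda)^{-1}\bigr)\tau(\lambda t)v .$$
Through the exponential, $\mathcal O(U')$ is a polynomial algebra with $d_n$ generators in degree $n$. For $N\ge3$, take $t_0=t$ and evaluate at $(g_0,2\pi i)$.

For $N\le2$, complex conjugation is an involution of the Betti fibre functor. It fixes the straight path and acts by $-1$ on $\mathbb Q(1)$. Through $\beta$, write it as $h^2\tau(-1)$ with $h\in U'(\mathbb Q)$. Conjugation by $\tau(-1)$ inverts $h^2$, hence also its unique square root $h$. The involution is therefore $h\tau(-1)h^{-1}$. Replacing $\beta$ by $h^{-1}\beta$, we get $\tau(-1)v=v$. Only even powers of $t$ then occur, and we take $t_0=-t^2/4$. ∎

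**Corollary 5.4.** *Let $D_n$ be the dimension of the $\mathbb Q$-span of the coefficients of words of length $n$ in $\mathrm{dch}(\sigma)$. Let $\nu$ be the number of primes dividing $N$, and $\varphi$ Euler's function. Then $\sum D_nt^n$ is bounded termwise by*
$$\frac1{1-t^2-t^3},\qquad\frac1{1-t-t^2},\qquad\frac1{1-\left(\frac{\varphi(N)}2+\nu\right)t+(\nu-1)t^2}$$
*for $N=1$, $N=2$ and $N\ge3$ respectively.*

*Proof.* By Poincaré–Birkhoff–Witt, $\mathcal O(U')$ has the Hilbert series of the graded enveloping algebra of $\operatorname{Lie}U'$. This series is at most $1/(1-r(t))$, where $r(t)=\sum r_nt^n$.

For $n\ge2$, Borel (1974) gives $r_n=\varphi(N)/2$ if $N\ge3$. If $N\le2$, it gives $r_n=1$ for odd $n$ and $r_n=0$ for even $n$. In degree one, $r_1=0$ for $N=1$ and $r_1=1$ for $N=2$. For $N\ge 3$, each $1-\zeta$ is either a unit or has a power equal to a unit times a prime divisor of $N$. Dirichlet's unit theorem then gives $r_1\le\varphi(N)/2-1+\nu$. So in the three cases $r(t)$ is at most
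$$\frac{t^3}{1-t^2},\qquad\frac t{1-t^2},\qquad\frac{\varphi(N)}2\,\frac t{1-t}+(\nu-1)t .$$
To account for $t_0$, multiply $1/(1-r(t))$ by $1/(1-t^2)$ in the first two cases and by $1/(1-t)$ in the third. This gives the stated series. ∎

**Remark 5.5.** In the 2003 text of DG 5.25 (iii), the coefficient $\varphi(N)/2+\nu$ appears as $\varphi(N)/2+\nu-1$. This is a misprint: the computation indicated there gives the value above, and $D_1=2$ for $N=3$.

## Bibliography

A. Borel. *Stable real cohomology of arithmetic groups*, Ann. Sci. ENS (4) **7** (1974), p. 235–272.

J. I. Burgos Gil. *The regulators of Beilinson and Borel*, CRM Monograph Series 15, AMS (2002).

J. I. Burgos Gil and J. Fresán. *Multiple zeta values: from numbers to motives*, manuscript for the Clay Mathematics Proceedings.

K. T. Chen. *Iterated path integrals*, Bull. AMS **83** (1977), p. 831–879.

P. Deligne. *Le groupe fondamental de la droite projective moins trois points*, in: Galois groups over $\mathbb Q$, MSRI Publ. 16, Springer (1989).

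P. Deligne and A. B. Goncharov. *Groupes fondamentaux motiviques de Tate mixte*, arXiv:math/0302267 (2003); Ann. Sci. ENS (4) **38** (2005), p. 1–56. We use the numbering of the 2003 text.

A. B. Goncharov. *Multiple polylogarithms and mixed Tate motives*, arXiv:math/0103059 (2001).

———. *Periods and mixed motives*, arXiv:math/0202154 (2002).

———. *Galois symmetries of fundamental groupoids and noncommutative geometry*, Duke Math. J. **128** (2005), p. 209–284.

A. Huber. *Realization of Voevodsky's motives*, J. Alg. Geom. **9** (2000), p. 755–799. *Corrigendum*, ibid. **13** (2004), p. 195–207.

U. Jannsen. *Mixed motives and algebraic K-theory*, Lecture Notes in Math. 1400, Springer (1990).

J. Kollár. *Fundamental groups of rationally connected varieties*, Michigan Math. J. **48** (2000), p. 359–368.

M. Levine. *Tate motives and the vanishing conjectures for algebraic K-theory*, in: Algebraic K-theory and algebraic topology, Kluwer (1993), p. 167–188.

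———. *Motivic tubular neighborhoods*, Doc. Math. **12** (2007), p. 71–146.

E. Looijenga. *On the motivic description of truncated fundamental group rings*, arXiv:2403.03748 (2024).

T. Terasoma. *Mixed Tate motives and multiple zeta values*, Invent. Math. **149** (2002), p. 339–369.

S. Tur-Dorvault. *The motivic fundamental groupoid at tangential basepoints*, arXiv:2510.18151 (2025).

V. Voevodsky. *Triangulated categories of motives over a field*, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Studies 143, Princeton University Press (2000), p. 188–238.
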